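# Parametrized Kan extensions and cocompletions from ordinary cocones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the five main theorems of Shah's *Parametrized higher category theory II: Universal constructions*, using only ordinary ∞-category theory. A parametrized cocone is an ordinary cocone in the cartesian unstraightening. Relative parametrized Kan extensions can therefore be constructed by one application of the ordinary Yoneda lemma. The universal properties of parametrized Ind and $\mathcal P^\Sigma$ then follow because right adjoints are cofinal.

## 1. Introduction

### Previous results

Shah [Sh2] proves five main theorems about ∞-categories parametrized by a base $T$:

- **A:** the existence of relative $T$-left Kan extensions;
- **B:** a criterion for the existence of $T$-$\kappa$-small colimits;
- **C, D:** characterizations of $T$-filtered and $T$-sifted diagrams;
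- **E:** descriptions and universal properties of $\underline{\mathrm{Ind}}^\kappa_T$ and $\underline{\mathcal P}^\Sigma_T$.

He introduces E as his main result, while A has the longest proof. We prove all five, including the fuller form of E in [Sh2, Thm. 9.11].

Shah's proofs rest on the theory of parametrized slices, cofinality, Kan extensions and the Yoneda lemma developed in [Sh1]. Martini and Wolf [MW1, MW2] later treated cocompleteness, non-relative Kan extensions, filteredness and cocompletions internally to any ∞-topos. They do so by redeveloping category theory internally, starting from an internal Yoneda lemma. I know of no proof of the relative Theorem A other than Shah's. Its case $T=*$ is due to Lurie [HTT, §4.3.2].

### What is new

The proofs below need neither of these theories. They also do not quote Lurie's theorem on relative Kan extensions, which is reproved as a special case.

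| Theorem | Proof in [Sh2] | Proof here |
|---|---|---|
| A | Factorization systems, free fibrations, flat fibrations, the pairing construction, parametrized cofinality (§§3–6) | One pullback of space-valued functors, and the ordinary Yoneda lemma |
| B | A Quillen adjunction for parametrized slices, and the parametrized Yoneda embedding | Cocones on a colimit of shapes form a limit |
| C, D | Parametrized Yoneda theory (§7), and smallness of parametrized joins | One argument for both, by induction on cells |
| E | The Kan extension theory of [Sh1], a cofinality lemma for presheaves, and free fibrewise cocompletions | A, B, and cofinality of right adjoints |

Theorem A(1) below holds for an arbitrary $T$-functor $\pi$. Shah's corresponding theorem [Sh2, Thm. 6.2] assumes a cocartesian fibration, and he notes that it is therefore weaker than Lurie's when $T=*$.

Several ideas are borrowed. Working with cartesian fibrations is the classical approach of Grothendieck and Bénabou. Pushing a diagram into a fibre, as in A(2), and decomposing shapes, as in B, go back to Lurie and are used by Shah. The computations of mates in §§6–7 adapt those of [Sh2, Thm. 8.11 and Lem. 9.10]. Treating filtered and sifted diagrams together follows [ABLR]. A related comparison of parametrized Kan extensions with underlying ones appears in [LLP, §3].

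## 2. Definitions and statements

"Category" means ∞-category, $\mathcal S$ is the category of spaces, and $T$ is small.

### Shapes and cocones

A *$T$-category* is a functor $X\colon T^{op}\to\mathrm{Cat}$. It has fibres $X_t$ and restrictions $\alpha^*\colon X_t\to X_s$ for $\alpha\colon s\to t$. We also write $x|_s$ for $\alpha^*x$.

Let $\int X\to T$ be the cartesian unstraightening, and $\mathrm{Tot}\,X\to T^{op}$ the cocartesian one. The category $X(K)$ of $T$-functors $K\to X$ is the full subcategory of $\mathrm{Fun}_{/T}(\int K,\int X)$ on the functors preserving cartesian arrows.

We identify $t\in T$ with the presheaf it represents, and an ordinary category $I$ with the constant $T$-category. The functor $X(-)$ takes colimits to limits, and $X(I\times t)=\mathrm{Fun}(I,X_t)$.

A *shape over $t$* is a small $T$-category $K$ with a map $q\colon K\to t$. Equivalently, it is a small $T_{/t}$-category, with fibres $K_\alpha$ for $\alpha\colon s\to t$. Base change $\alpha^*K=K\times_t s$ is restriction along $T_{/s}\to T_{/t}$, so it preserves colimits.

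For $p\colon K\to X$ and $x\in X_t$, the space of *cocones* $p\Rightarrow x$ is
$$\mathrm{Coc}(p,x)=\mathrm{Map}_{X(K)}(p,q^*x).$$
A cocone is *universal* if it corepresents $\mathrm{Coc}(p,-)$ on $X_t$. It is a *parametrized colimit* if all its base changes are universal.

More generally, let $\pi\colon E\to B$ be a $T$-functor. A cocone $p\Rightarrow e$ in $E$ is *$\pi$-universal* if the induced map
$$\mathrm{Map}_{E_t}(e,e')\longrightarrow \mathrm{Map}_{B_t}(\pi e,\pi e')\times_{\mathrm{Coc}(\pi p,\pi e')}\mathrm{Coc}(p,e')\tag{1}$$
is an equivalence for every $e'\in E_t$. It is a *parametrized $\pi$-colimit* if all its base changes are $\pi$-universal.

These are Shah's definitions [Sh2, §2 and Rem. 5.3], read fibrewise. Indeed, his cone on $K$ is the pushout $(K\times\Delta^1)\sqcup_{K\times\{1\}}t$, so the fibres of his slices are our categories of cocones. Limits are defined dually, using the fibrewise opposite $X^{op}$.

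### Classes of shapes

A *cell over $t$* is a shape $\Delta^n\times s\to s\to t$. We consider three classes $\Phi$ of simplicial sets:

- **case $\kappa$:** the $\kappa$-small ones, for a regular cardinal $\kappa$;
- **case $\Sigma$:** the finite sets;
- **case "all":** all small ones.

Let $\Phi_t$ be the closure of the cells over $t$ under $\Phi$-indexed colimits. In case $\Sigma$ we use only the cells with $n=0$. Thus $\Phi_t$ consists of the $T_{/t}$-$\kappa$-small categories, the finite $T_{/t}$-sets, or all shapes, respectively.

We say that $X$ *has parametrized $\Phi$-colimits* if every diagram whose shape lies in some $\Phi_t$ has a parametrized colimit. Preservation is defined likewise. These are Shah's "strongly admits" and "strongly preserves". In case "all" we say *$T$-cocomplete* and *$T$-cocontinuous*.

The skeletal filtration shows that $I\times t\in\Phi_t$ for $I\in\Phi$. In case $\kappa$, the class $\Phi_t$ is closed under products with finite simplicial sets. This holds for cells by the same filtration, and products preserve colimits in each variable.

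The base $T$ is *orbital* if, for all $\alpha\colon s\to t$ and $\beta\colon u\to t$, the pullback of presheaves is a finite coproduct of representables:
$$s\times_t u=\coprod_k v_k,\qquad \alpha_k\colon v_k\to u,\quad \beta_k\colon v_k\to s.\tag{2}$$
In that case the slices of $T$ are orbital. The classes $\Phi_t$ are also stable under base change, as one checks on cells.

### Presheaves

Let $\mathcal S_T$ be the $T$-category $t\mapsto\mathrm{PSh}(T_{/t})$. For small $X$, let $P(X)=\underline{\mathrm{Fun}}_T(X^{op},\mathcal S_T)$ be the internal hom. The defining property of $\mathcal S_T$ [Sh1, Prop. 3.10] says that
$$P(X)_t=\mathrm{PSh}\big(\textstyle\int(X\times t)\big),$$
with the evident restriction functors.

We write objects of $\int(X\times t)$ as $(u,x)$, where $u\in T_{/t}$ and $x\in X_u$. A presheaf $Y$ corresponds to the $T_{/t}$-functor $\widetilde Y$ given by
$$\widetilde Y(x)(u\to s)=Y(u,x|_u)\qquad(x\in X_s).$$
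The $T$-Yoneda embedding $j\colon X\to P(X)$ is, on the fibre over $t$, the ordinary Yoneda embedding restricted to the full subcategory $X_t\subset\int(X\times t)$.

### The theorems

Let $i\colon C\subset D$ be a full $T$-subcategory, and let $\rho\colon D\to B$ and $\pi\colon E\to B$ be $T$-functors. For $x\in D_t$, let $K_x$ be the comma shape over $t$, with fibres $(C_s)_{/\alpha^*x}$. As usual, these shapes are assumed small.

A $T$-functor $F\colon C\to E$ over $B$ gives diagrams $F^x\colon K_x\to E$ and tautological cocones $\eta_x\colon\pi F^x\Rightarrow\rho x$.

**Theorem A.**

1. Suppose that every $\eta_x$ lifts to a parametrized $\pi$-colimit $\gamma_x\colon F^x\Rightarrow e_x$. Then $F$ extends to a $T$-functor $G\colon D\to E$ over $B$ whose cocones $F^x\Rightarrow Gx$ are the $\gamma_x$. For every $T$-functor $H\colon D\to E$ over $B$, restriction is an equivalence
$$\mathrm{Map}_{/B}(G,H)\simeq\mathrm{Map}_{/B}(F,Hi).$$
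2. Suppose that $\mathrm{Tot}\,\pi$ is a cocartesian fibration. Suppose also that each parametrized fibre $E_b=t\times_BE$, for $b\in B_t$, has all $T_{/t}$-colimits, and that the transport $f_!\colon E_b\to E_{b'}$ preserves them for each $f\colon b\to b'$ in $B_t$. Then part 1 applies to every $F$. Consequently
$$i^*\colon\mathrm{Fun}_{/B,T}(D,E)\to\mathrm{Fun}_{/B,T}(C,E)$$
has a left adjoint $i_!$ with invertible unit.

In the remaining theorems, $T$ is orbital.

**Theorem B.** A $T$-category $X$ has parametrized $\Phi$-colimits if and only if the following hold.

- (i) Its fibres have $\Phi$-colimits, and its restrictions preserve them.
- (ii) Every $\alpha^*$ has a left adjoint $\alpha_!$. In the notation of (2), the Beck–Chevalley maps $\coprod_k\alpha_{k!}\beta_k^*\to\beta^*\alpha_!$ are invertible.

A $T$-functor $F$ between such $T$-categories preserves parametrized $\Phi$-colimits if and only if it preserves $\Phi$-colimits fibrewise and the mates $\alpha_!F\to F\alpha_!$ are invertible.

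Shah states (ii) for maps of finite $T$-sets. Given (i), this is equivalent: decompose into orbits, and note that the left adjoint along $(\alpha_l)\colon\coprod_l s_l\to t$ is $(x_l)\mapsto\coprod_l\alpha_{l!}x_l$.

For the last three theorems we are in case $\kappa$ or case $\Sigma$. An ordinary category is *$\Phi$-filtered* if it is $\kappa$-filtered or sifted, respectively.

**Theorems C and D.** For a small $T$-category $J$, the following are equivalent.

- (a) Every $J_t$ is $\Phi$-filtered, and every restriction $J_t\to J_s$ is cofinal.
- (b) The $T$-functor $\mathrm{colim}_J\colon\underline{\mathrm{Fun}}_T(J,\mathcal S_T)\to\mathcal S_T$ preserves parametrized $\Phi$-limits.
- (c) For every $t$ and $K\in\Phi_t$, the functor $q^*\colon J_t\to J(K)$ is cofinal.

In case $\kappa$ they are also equivalent to:

- (d) For every $t$ and $K\in\Phi_t$, every diagram $K\to J$ has a cocone.

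Since the $\Phi_t$ are stable under base change, (c) says that Shah's diagonal functors are fibrewise cofinal. In case $\Sigma$ this is his definition of *$T$-sifted*. Condition (d) is his definition of *$T$-$\kappa$-filtered*.

For a small $T$-category $C$, let $\widehat C_t\subset P(C)_t$ be the image of $\mathrm{Ind}_\kappa(C_t)$, respectively $\mathcal P_\Sigma(C_t)$, under left Kan extension along $C_t\subset\int(C\times t)$. This is Shah's definition of $\underline{\mathrm{Ind}}^\kappa_T(C)$, respectively $\underline{\mathcal P}^\Sigma_T(C)$.

**Theorem E.** Suppose that $C$ has parametrized $\Phi$-colimits.

1. A presheaf $Y\in P(C)_t$ lies in $\widehat C_t$ if and only if $\widetilde Y$ preserves parametrized $\Phi$-limits.
2. The inclusion $\widehat C\subset P(C)$ has a $T$-left adjoint $L$, with $Lj\simeq j$. The inclusion strongly preserves $T$-$\kappa$-filtered, respectively $T$-sifted, colimits.
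3. The $T$-category $\widehat C$ is $T$-cocomplete, and $j\colon C\to\widehat C$ preserves parametrized $\Phi$-colimits.
4. For $T$-cocomplete $D$, restriction along $j$ is an equivalence
$$\underline{\mathrm{Fun}}^L_T(\widehat C,D)\simeq\underline{\mathrm{Fun}}^\Phi_T(C,D),$$
with inverse given by $T$-left Kan extension. Over $t$, the two sides consist of the $T_{/t}$-cocontinuous functors and of the functors preserving parametrized $\Phi$-colimits.

### Ordinary results used

We use straightening, the Yoneda lemma, elementary properties of cocartesian arrows, and the pointwise formulas for ordinary Kan extensions. We also use the following facts.

- **(F1)** The functor $\mathrm{Fun}(I,-)$ preserves (co)cartesian fibrations, and the (co)cartesian arrows are the pointwise ones [HTT, 3.1.2.1].
- **(F2)** A functor $f$ is cofinal if and only if every $|b\downarrow f|\simeq\mathrm{colim}_a\mathrm{Map}(b,fa)$ is contractible. In particular, right adjoints are cofinal. Restriction along a cofinal functor is an equivalence on spaces of cocones [HTT, 4.1.3.1, 4.1.1.8].
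- **(F3)** A small category $I$ is $\Phi$-filtered if and only if $\mathrm{colim}\colon\mathrm{Fun}(I,\mathcal S)\to\mathcal S$ preserves $\Phi$-limits [HTT, 5.3.3.3, §5.5.8]. For "if" in the sifted case, apply (F2) to finite products of corepresentables.
- **(F4)** Let $A$ be a small category with $\Phi$-colimits, and let $\widehat A$ be $\mathrm{Ind}_\kappa(A)$ or $\mathcal P_\Sigma(A)$, the closure of $A$ under $\Phi$-filtered colimits in $\mathrm{PSh}(A)$. Then $\widehat A$ is reflective and consists of the presheaves taking $\Phi$-colimits to limits. The embedding $A\to\widehat A$ preserves $\Phi$-colimits. If a functor from $A$ to a cocomplete category preserves $\Phi$-colimits, its left Kan extension to $\widehat A$ preserves all colimits [HTT, §§5.3.5, 5.3.6, 5.5.8].
- **(F5)** If a $T$-functor has fibrewise left adjoints $L_t$ whose mates $L_s\alpha^*\to\alpha^*L_t$ are invertible, then the $L_t$ assemble to a $T$-left adjoint [HA, 7.3.2.11].

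## 3. Parametrized cocones are ordinary cocones

For an ordinary diagram $f$, write $\mathrm{Nat}(f,z)$ for the space of ordinary cocones with vertex $z$. Let $r\colon\int K\to T$ be the projection.

**Lemma 1.** Let $p\colon K\to X$ be a $T$-functor and let $z\in X_t$. Then $\mathrm{Nat}(r,t)\simeq\mathrm{Map}(K,t)$. The fibre of
$$\mathrm{Nat}(\textstyle\int p,z)\longrightarrow\mathrm{Nat}(r,t)$$
over $q\colon K\to t$ is $\mathrm{Map}_{X(K)}(p,q^*z)$.

*Proof.* A cocone from $r$ to $t$ is a functor $\int K\to T_{/t}=\int t$ over $T$. Every arrow of $T_{/t}$ is cartesian, so this is the same as a $T$-functor $q\colon K\to t$.

The pointwise cartesian lift of this cocone with target $z$ is $\int(q^*z)\to z$. By (F1), composition with it identifies the fibre with the space of maps $\int p\to\int(q^*z)$ over $T$. ∎

We identify the two kinds of cocones from now on. By uniqueness of cartesian lifts, this is compatible with $T$-functors in $K$ and $X$, and with arrows of $\int X$ out of $z$. In particular:

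> **(∗)** The base change $\alpha^*\gamma$ of $\gamma\colon p\Rightarrow z$ is obtained by restricting $\gamma$ to $\int\alpha^*K$ and factoring it through the cartesian arrow $\alpha^*z\to z$.

**Lemma 2.** Let $K$ be a shape over $t$ such that every restriction $K_{\mathrm{id}}\to K_\alpha$ is cofinal. Then a cocone $p\Rightarrow x$ is universal if and only if its restriction to $K_{\mathrm{id}}$ is an ordinary colimit in $X_t$.

*Proof.* The category $K_{\mathrm{id}}$ is the fibre of $\int K\to T_{/t}$ over the terminal object. So, for $a\in K_\alpha$, the comma category of $K_{\mathrm{id}}\to\int K$ under $a$ is $a\downarrow\alpha^*$. By (F2), $K_{\mathrm{id}}\to\int K$ is cofinal.

Restriction to $K_{\mathrm{id}}$ is therefore an equivalence on both $\mathrm{Nat}(\int p,x')$ and $\mathrm{Nat}(r,t)$, for every $x'\in X_t$. On taking fibres, Lemma 1 identifies $\mathrm{Coc}(p,x')$ with the space of cocones from $p|K_{\mathrm{id}}$ to $x'$ in $X_t$. ∎

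## 4. Proof of Theorem A

### Part 1

Write $\mathcal C,\mathcal D,\mathcal E,\mathcal B$ for the cartesian unstraightenings, and keep the names of the functors between them. In this proof, $\mathcal S$ denotes spaces in a sufficiently large universe.

By Lemma 1, $\int K_x=\mathcal C_{/x}$. Indeed, a cartesian functor from $\int K$ into either side amounts to $p\colon K\to C$, a map $q\colon K\to t$, and an arrow $ip\to q^*x$.

For any functor $H$ with values in $\mathcal E$, put $h_H(x,z)=\mathrm{Map}(Hx,z)$. Put $N(x,z)=\mathrm{Map}(\rho x,\pi z)$. Let
$$i^*\colon\mathrm{Fun}(\mathcal D^{op}\times\mathcal E,\mathcal S)\rightleftarrows\mathrm{Fun}(\mathcal C^{op}\times\mathcal E,\mathcal S)\colon i_*$$
be restriction and right Kan extension. Applying $\pi$ gives a map $h_F\to i^*N$. Define
$$M=N\times_{i_*i^*N}i_*h_F.$$
The pointwise formula for $i_*$ gives
$$M(x,z)=\mathrm{Map}(\rho x,\pi z)\times_{\mathrm{Nat}(\pi F^x,\pi z)}\mathrm{Nat}(F^x,z).$$

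**Step 1: $M$ is corepresentable in $z$.** Let $x\in D_t$ and $z\in E_u$. A lift $\gamma\colon F^x\Rightarrow e$ of $\eta_x$ gives an element $(\mathrm{id},\gamma)\in M(x,e)$. It induces a map $\mathrm{Map}(e,z)\to M(x,z)$ over $\mathrm{Map}_T(t,u)$.

By Lemma 1, the map on fibres over $\beta\colon t\to u$ is exactly (1), with $e'=\beta^*z$. Hence $(\mathrm{id},\gamma)$ corepresents $M(x,-)$ if and only if $\gamma$ is $\pi$-universal.

So $e_x$ corepresents $M(x,-)$ for each $x$. The Yoneda lemma gives a functor $G\colon\mathcal D\to\mathcal E$ with $h_G\simeq M$ and $Gx=e_x$.

**Step 2: the universal property.** Let $H\colon\mathcal D\to\mathcal E$ be any functor. Left Kan extension along $\pi$ takes $\mathrm{Map}(Hx,-)$ to $\mathrm{Map}(\pi Hx,-)$, so $\mathrm{Map}(h_H,N)\simeq\mathrm{Map}(\rho,\pi H)$. The same holds over $\mathcal C$. Mapping $h_H$ into the pullback defining $M$ therefore gives, naturally in $H$,
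$$\mathrm{Map}(G,H)\simeq\mathrm{Map}(\rho,\pi H)\times_{\mathrm{Map}(\rho i,\pi Hi)}\mathrm{Map}(F,Hi).\tag{3}$$

The identity of $G$ corresponds to compatible maps $\rho\to\pi G$ and $F\to Gi$. The first is invertible because its components are the identifications $\rho x=\pi e_x$. The second is invertible because $i^*i_*\simeq\mathrm{id}$, which makes $i^*M\to h_F$ an equivalence.

Thus $G$ extends $F$ over $\mathcal B$. Its cocones are the images of the $\mathrm{id}_{Gx}$ under $h_G\to i_*h_F$, which are the $\gamma_x$.

If $H$ lies over $\mathcal B$, take the fibre of (3) over the given equivalence $\rho\simeq\pi H$. This yields $\mathrm{Map}_{/\mathcal B}(G,H)\simeq\mathrm{Map}_{/\mathcal B}(F,Hi)$.

**Step 3: $G$ is a $T$-functor.** Let $y\to x$ be cartesian over $\alpha\colon s\to t$. Then $K_y=\alpha^*K_x$, $F^y=\alpha^*F^x$ and $\eta_y=\alpha^*\eta_x$.

By construction, $Gy\to Gx$ corresponds to the element
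$$(\rho y\to\rho x,\ \gamma_x|\mathcal C_{/y})\in M(y,e_x).$$
By (∗), and because $\rho$ and $\pi$ preserve cartesian arrows, this is the image of $(\mathrm{id},\alpha^*\gamma_x)\in M(y,\alpha^*e_x)$ under the cartesian arrow $\alpha^*e_x\to e_x$.

The cocone $\alpha^*\gamma_x$ is $\pi$-universal by hypothesis, so it corepresents $M(y,-)$ by Step 1. Hence $Gy\to Gx$ is an equivalence $Gy\simeq\alpha^*e_x$ followed by a cartesian arrow. It is therefore cartesian.

The $T$-functors over $B$ form a full subcategory of the functors over $\mathcal B$, so part 1 follows.

### Part 2

We first check that $E(K)\to B(K)$ is a cocartesian fibration, with pointwise cocartesian lifts.

Given $p\in E(K)$ and an arrow of $B(K)$ out of $\pi p$, (F1) gives a pointwise cocartesian lift $p\to p'$ in $\mathrm{Fun}(\mathrm{Tot}\,K,\mathrm{Tot}\,E)$. We need only see that $p'$ is a $T$-functor.

Over a $T^{op}$-cocartesian arrow of $\mathrm{Tot}\,B$, an arrow is $T^{op}$-cocartesian if and only if it is $\pi$-cocartesian [HTT, 2.4.1.3]. So, for a cocartesian arrow $a\to a'$ of $\mathrm{Tot}\,K$, the arrows $pa\to pa'$, $pa'\to p'a'$ and $pa\to p'a$ are $\pi$-cocartesian. By cancellation [HTT, 2.4.1.7], so is $p'a\to p'a'$, as required.

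Now let $K$ be a shape over $t$. The fibre of $E(K)\to B(K)$ over $q^*b$ is the category of $T_{/t}$-functors $K\to E_b$. Transport along $q^*f$ is composition with $f_!$.

Given $p\colon K\to E$ and $\eta\colon\pi p\Rightarrow b$, choose a cocartesian lift $p\to p'$ of $\eta$. Choose a parametrized colimit $\gamma'\colon p'\Rightarrow e$ in $E_b$, and let $\gamma\colon p\Rightarrow e$ be the composite.

On the fibres over $f\colon b\to b'=\pi e'$, the map (1) for $\gamma$ becomes
$$\mathrm{Map}(f_!e,e')\longrightarrow\mathrm{Coc}(f_!p',e'),$$
computed in $E_{b'}$ and induced by $f_!\gamma'$. This is an equivalence because $f_!$ preserves the colimit $\gamma'$. So $\gamma$ is $\pi$-universal.

After any base change, $p\to p'$ is still pointwise cocartesian and $\gamma'$ is still a parametrized colimit. The same argument applies, so $\gamma$ is a parametrized $\pi$-colimit.

Part 1 now applies to every $F$. Its universal property says that $i^*$ has a left adjoint with invertible unit. ∎

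## 5. Proof of Theorem B

For the shape $I\times t$, cocones are ordinary cocones in $X_t$, and base change is $\alpha^*$. So (i) says exactly that these shapes, for $I\in\Phi$, have parametrized colimits.

For the shape $\alpha\colon s\to t$, a diagram is an object $p\in X_s$, and $\mathrm{Coc}(p,x)=\mathrm{Map}(p,\alpha^*x)$. Its base change along $\beta$ is the family $(\beta_k^*p)_k$. So, given (i), condition (ii) says exactly that these shapes have parametrized colimits.

Likewise, the conditions on $F$ say exactly that it preserves these two kinds of colimits. This proves necessity.

For sufficiency, a cocone on a diagram of shape $\Delta^n\times s$ is a cocone on its restriction to $\{n\}\times s$. This remains true after base change, so both assertions hold for cells. It remains to pass to $\Phi$-colimits of shapes.

Let $K=\mathrm{colim}_{l\in I}K_l$ with $I\in\Phi$, and let $p\colon K\to X$. Suppose each restriction $p_l$ has a parametrized colimit $\gamma_l\colon p_l\Rightarrow x_l$. Since $X(K)=\lim_lX(K_l)$, we have
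$$\mathrm{Coc}(p,-)\simeq\lim_l\mathrm{Coc}(p_l,-)\simeq\lim_l\mathrm{Map}(x_l,-).\tag{4}$$
Here the $x_l$ form a diagram $I\to X_t$ by the Yoneda lemma. Thus $\gamma\colon p\Rightarrow x$ is universal exactly when the corresponding cocone $(x_l\to x)$ is an ordinary colimit. By (i), such a $\gamma$ exists.

The first equivalence in (4) commutes with base change, and the $\alpha^*\gamma_l$ are universal. So $\alpha^*\gamma$ corresponds to $(\alpha^*x_l\to\alpha^*x)$, which is a colimit by (i). Hence $\gamma$ is a parametrized colimit.

In the same way, if $F$ preserves the $\gamma_l$, then $\alpha^*F\gamma$ corresponds to $(F\alpha^*x_l\to F\alpha^*x)$. This is a colimit when $F$ preserves $\Phi$-colimits fibrewise. ∎

### A formula for presheaves

Use the notation of (2). The restriction along $\alpha$ of the presheaf represented by $(u,x)$ is the coproduct of those represented by the $(v_k,x|_{v_k})$. Indeed, for $w$ over $s$, a map $w\to u$ over $t$ is a map $w\to\coprod_kv_k$ over $s$.

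So the right adjoint of $\alpha^*\colon P(X)_t\to P(X)_s$ is given by
$$(\alpha_*Y)(u,x)=\prod_kY(v_k,x|_{v_k}).\tag{5}$$
These right adjoints satisfy the Beck–Chevalley condition. At an object lying over $u'\to u$, both sides are the product over the summands of $s\times_tu'$. Restrictions also preserve limits. By the dual of Theorem B, $P(X)$ has all parametrized limits, and in particular so does $\mathcal S_T=P(*)$.

## 6. Proof of Theorems C and D

**(a) ⇔ (b).** We have $\underline{\mathrm{Fun}}_T(J,\mathcal S_T)=P(J^{op})$. Over $t$, the functor $\mathrm{colim}_J$ is left Kan extension along the cocartesian fibration $\mathrm{Tot}(J\times t)\to(T_{/t})^{op}$. Thus
$$(\mathrm{colim}_JY)(u)=\mathrm{colim}_{x\in J_u}Y(u,x).$$
By (5), the mate $\mathrm{colim}_J\alpha_*Y\to\alpha_*\mathrm{colim}_JY$, evaluated at $u$, is
$$\operatorname*{colim}_{x\in J_u}\prod_kY(v_k,x|_{v_k})\to\prod_k\operatorname*{colim}_{x\in J_u}Y(v_k,x|_{v_k})\to\prod_k\operatorname*{colim}_{x'\in J_{v_k}}Y(v_k,x').\tag{6}$$

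Assume (a). By (F3), $\mathrm{colim}_J$ preserves $\Phi$-limits fibrewise and the first map in (6) is invertible. The second is invertible by cofinality. The dual of Theorem B gives (b).

Assume (b). Functors $J_t\to\mathcal S$ extend functorially to $P(J^{op})_t$, by Kan extension along a full inclusion. Evaluating at $u=t$ shows that $\mathrm{colim}_{J_t}$ preserves $\Phi$-limits. So $J_t$ is $\Phi$-filtered by (F3).

Next take $u=t$ in (6), with $Y$ extending $\mathrm{Map}(a,-)\colon J_s\to\mathcal S$. This gives $\mathrm{colim}_{x\in J_t}\mathrm{Map}(a,\alpha^*x)\simeq *$. So $\alpha^*$ is cofinal by (F2).

**(a) ⇒ (c).** By (F2), we must show that
$$W(p)=\mathrm{colim}_{x\in J_t}\mathrm{Coc}(p,x)$$
is contractible for every $p\colon K\to J$. For a cell $\Delta^n\times s$, we have $W(p)=\mathrm{colim}_x\mathrm{Map}(p(n),\alpha^*x)$. This is contractible because $\alpha^*$ is cofinal.

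For a $\Phi$-colimit $K=\mathrm{colim}_lK_l$, the first equivalence in (4) and (F3) give $W(p)\simeq\lim_lW(p_l)$. So the claim holds for all $K\in\Phi_t$.

**(c) ⇒ (a).** Taking $K=s$ shows that $\alpha^*$ is cofinal. Taking $K=I\times t$ shows that the diagonal $J_t\to\mathrm{Fun}(I,J_t)$ is cofinal for all $I\in\Phi$. In case $\kappa$, every $\kappa$-small diagram in $J_t$ therefore has a cocone. In case $\Sigma$, the category $J_t$ is nonempty and $J_t\to J_t\times J_t$ is cofinal.

**(c) ⇔ (d), in case $\kappa$.** Weakly contractible categories are nonempty, so (c) implies (d). Conversely, assume (d). We show that $p\downarrow q^*$ is filtered, and hence weakly contractible.

A finite diagram $\varphi\colon I\to p\downarrow q^*$ consists of compatible maps $I\to J_t$ and $I^\triangleleft\to J(K)$, with cone point $p$. Together they define a diagram in $J$ of shape
$$(I^\triangleleft\times K)\sqcup_{I\times K}(I\times t)\in\Phi_t.$$
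By (d), this diagram has a cocone. Such a cocone consists of compatible extensions $I^\triangleright\to J_t$ and $(I^\triangleleft)^\triangleright\to J(K)$. Since $(I^\triangleleft)^\triangleright=(I^\triangleright)^\triangleleft$, they extend $\varphi$ to $I^\triangleright$. ∎

## 7. Proof of Theorem E

### Step 1: the description of $\widehat C$

The full inclusion $\iota\colon C_t\to\int(C\times t)$ has the left adjoint
$$\lambda(\beta\colon u\to t,\ c)=\beta_!c.$$
So left Kan extension of presheaves along $\iota$ is precomposition with $\lambda$.

Call a finite family of arrows $(v_k,c_k)\to(u,d)$, lying over maps $\alpha_k\colon v_k\to u$, a *sum* if $\coprod_k\alpha_{k!}c_k\to d$ is invertible. The functor $\lambda$ takes sums to coproduct diagrams, and it preserves colimits on each fibre.

For $Y\in P(C)_t$, we show that the following conditions are equivalent.

- **(E1)** $Y\in\widehat C_t$.
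- **(E2)** $Y$ takes sums to products, and every $Y(u,-)$ takes $\Phi$-colimits to limits.
- **(E3)** $\widetilde Y$ preserves parametrized $\Phi$-limits.
- **(E4)** The maps $Y(t,\beta_!c)\to Y(u,c)$ are invertible, and $Y(t,-)$ takes $\Phi$-colimits to limits.

*(E1) ⇒ (E2).* By (F4), $Y=Y_0\circ\lambda$, where $Y_0$ takes $\Phi$-colimits to limits. Now apply the two properties of $\lambda$ just noted.

*(E2) ⇒ (E3).* We use the dual of Theorem B over $T_{/t}$. The functors $c\mapsto Y(u,c|_u)$ take $\Phi$-colimits to limits, so $\widetilde Y$ preserves $\Phi$-limits fibrewise.

Let $\alpha\colon s'\to s$ and $u\to s$ be maps over $t$, and write $s'\times_su=\coprod_kv_k$. By (5), the mate $\widetilde Y(\alpha_!c)\to\alpha_*\widetilde Y(c)$, evaluated at $u$, is
$$Y(u,(\alpha_!c)|_u)\longrightarrow\prod_kY(v_k,c|_{v_k}).\tag{7}$$
The family inducing (7) is a sum, by the Beck–Chevalley condition in $C$. So (7) is invertible.

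*(E3) ⇒ (E4).* Take $u=s=t$ in the fibrewise condition and in (7).

*(E4) ⇒ (E1).* The first half of (E4) says that $Y\simeq Y(t,-)\circ\lambda$. Now apply (F4).

This proves part 1. Condition (E2) is stable under restriction, so $\widehat C$ is a full $T$-subcategory of $P(C)$.

### Step 2: the reflection

Precomposition with $\lambda$ is fully faithful, preserves colimits, and has a left adjoint. By (F4), $\widehat C_t$ is therefore reflective in $P(C)_t$ and closed under $\Phi$-filtered colimits. In particular it is cocomplete. Let $L_t$ be the reflection.

For $\alpha\colon s\to t$, the functor $\alpha_*$ carries $\widehat C_s$ into $\widehat C_t$. To see this, let $Y\in\widehat C_s$ and check (E4) using (5). The presheaf $(\alpha_*Y)(t,-)=Y(s,\alpha^*-)$ takes $\Phi$-colimits to limits. The map in (E4) is
$$Y(s,\alpha^*\beta_!c)\longrightarrow\prod_kY(v_k,c|_{v_k}),$$
which is invertible by Beck–Chevalley and (E2).

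So the adjunction $\alpha^*\dashv\alpha_*$ restricts to $\widehat C$. Hence $\alpha^*\colon\widehat C_t\to\widehat C_s$ preserves all colimits.

Since the inclusions commute with $\alpha_*$, passing to left adjoints shows that $L_s\alpha^*\to\alpha^*L_t$ is invertible. By (F5), the $L_t$ form a $T$-left adjoint $L$. We have $Lj\simeq j$ because $j$ lands in $\widehat C$.

Finally, a $T_{/t}$-$\kappa$-filtered or $T_{/t}$-sifted shape satisfies condition (a) of Theorems C and D, and so do its base changes. By Lemma 2, a cocone of such a shape is a parametrized colimit exactly when it is a colimit in every fibre. These fibrewise colimits are $\Phi$-filtered, so the inclusion preserves them. This proves part 2.

### Step 3: cocompleteness

Step 2 established condition (i) of Theorem B for $\widehat C$, in case "all". We check (ii).

For $\alpha\colon s\to t$ and $c\in C_s$, the unit $c\to\alpha^*\alpha_!c$ induces
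$$\mathrm{Map}(j\alpha_!c,Y)\longrightarrow\mathrm{Map}(jc,\alpha^*Y),\qquad Y\in\widehat C_t.\tag{8}$$
This map is invertible for $Y\in j(C_t)$. Both sides are evaluations of $Y$, so they preserve $\Phi$-filtered colimits. Hence (8) is always invertible.

Thus the left adjoint $\alpha_!$ on $\widehat C$ is defined on $j(C_s)$, and $\alpha_!j\simeq j\alpha_!$. Since $\widehat C_t$ is cocomplete, the domain of this partial left adjoint is closed under colimits. It is therefore all of $\widehat C_s$.

The Beck–Chevalley map for $\widehat C$ is a transformation between colimit-preserving functors. On $j(C_s)$ it is the image of the Beck–Chevalley map for $C$, because $j$ commutes with restrictions, their left adjoints, and finite coproducts. So it is invertible.

By Theorem B, $\widehat C$ is $T$-cocomplete. By Theorem B and (F4), $j$ preserves parametrized $\Phi$-colimits. This proves part 3.

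### Step 4: the universal property

Let $D$ be $T$-cocomplete. Theorem A, with $B=*$, gives a left adjoint $j_!\colon D(C)\to D(\widehat C)$ to restriction, with invertible unit.

For $Y\in\widehat C_t$, the value $(j_!F)(Y)$ is a parametrized colimit of shape $K_Y$. By (8), each restriction
$$(C_t)_{/Y}\longrightarrow(C_s)_{/\alpha^*Y}$$
has a left adjoint, induced by $\alpha_!$. It is therefore cofinal, and Lemma 2 gives
$$(j_!F)(Y)\simeq\operatorname*{colim}_{c\in(C_t)_{/Y}}F_t(c).$$
So $(j_!F)_t$ is the ordinary left Kan extension of $F_t$.

Suppose that $F$ preserves parametrized $\Phi$-colimits, and put $G=j_!F$. By (F4), each $G_t$ preserves all colimits. The mate $\alpha_!G_s\to G_t\alpha_!$ is then a transformation between colimit-preserving functors. It is invertible on $j(C_s)$, because $F$ and $j$ commute with $\alpha_!$. So it is invertible, and $G$ is $T$-cocontinuous by Theorem B.

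Conversely, let $H\colon\widehat C\to D$ be $T$-cocontinuous. By part 3, $Hj$ preserves parametrized $\Phi$-colimits. The counit $j_!(Hj)\to H$ is thus a map between fibrewise colimit-preserving functors. It is invertible on $j(C)$, and hence everywhere.

The adjunction therefore restricts to an equivalence between the functors $C\to D$ that preserve parametrized $\Phi$-colimits and the $T$-cocontinuous functors $\widehat C\to D$.

The construction of $\widehat C$ and all the hypotheses are compatible with restriction to the orbital category $T_{/t}$. Applying the result there shows that the $T$-functor in part 4 is an equivalence on each fibre, with inverse given by parametrized left Kan extension. ∎

## References

- **[ABLR]** J. Adámek, F. Borceux, S. Lack, J. Rosický, *A classification of accessible categories*, J. Pure Appl. Algebra 175 (2002), 7–30.
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
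- **[HTT]** J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, Princeton University Press, 2009.
- **[LLP]** T. Lenz, S. Linskens, P. Pützstück, *Norms in equivariant homotopy theory*, arXiv:2503.02839.
- **[MW1]** L. Martini, S. Wolf, *Colimits and cocompletions in internal higher category theory*, arXiv:2111.14495.
- **[MW2]** L. Martini, S. Wolf, *Presentability and topoi in internal higher category theory*, arXiv:2209.05103.
- **[Sh1]** J. Shah, *Parametrized higher category theory*, Algebr. Geom. Topol. 23 (2023), 509–644.
- **[Sh2]** J. Shah, *Parametrized higher category theory II: Universal constructions*, arXiv:2109.11954.
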